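# Longer and more frequent runs of composite values of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radomskii proved that every irreducible polynomial $f$ takes composite values at $\gg_f\log X\log\log X$ consecutive integers in $(X/2,X]$. We raise the exponent of $\log\log X$ from $1$ to $3/2-o(1)$ for a class of polynomials containing every irreducible cubic with non-square discriminant, such as $t^3+2$. For every $f$ we improve the theorem in two further ways. We obtain an explicit leading constant with no loss in the degree. We also replace a single run by $X^{1-o(1)}$ runs, and show that a positive proportion of the intervals of length $\lambda\log X$ contain only composite values, for every fixed $\lambda$.

## 1. Introduction

Throughout, $f\in\mathbb Q[t]$ is irreducible and integer-valued, has degree $m\ge1$, and has positive leading coefficient. We assume that no prime divides all its values, since otherwise all large values are composite.

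A *run* is a block of consecutive integers $N$ for which $f(N)$ is composite. Let $G_f(X)$ be the greatest length of a run in $(X/2,X]$. We write $\log_j$ for the $j$-fold iterated logarithm and $\gamma$ for Euler's constant. For a prime $p$, let $q_p<1$ be the density of the integers $N$ with $p\mid f(N)$, and put
$$\mathfrak S_f=\lim_{v\to\infty}\prod_{p\le v}\frac{1-q_p}{1-1/p}\in(0,\infty).$$

### Previous results

Ford, Konyagin, Maynard, Pomerance and Tao [2] proved $G_f(X)\ge\log X(\log_2X)^{c}$ with a small $c>0$ depending on $m$. Ford and Gabdullin [1] obtained $c=1/835$ in every degree. For $f(t)=t$, OpenAI [5] introduced a "short translate" argument and obtained prime gaps of size $\gg\log X(\log_2X)^2\log_4X/(\log_3X)^2$. Radomskii [7] adapted that argument to prove
$$G_f(X)\ge c_f\log X\log_2X \tag{1}$$
for every $f$. To my knowledge, (1) is the best previous bound for every $f$ of degree at least $2$. The constant produced in [7] is at most $1/(256(m^2+6)\mathfrak S_f)$.

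### New results

**Theorem 1.** *Suppose that there is a Dirichlet character $\chi$ of order $\ell\ge2$ such that $f$ has a root modulo every sufficiently large prime $p$ with $\chi(p)\ne1$. Then, for all large $X$,*
$$G_f(X)\gg_f\log X\,\frac{(\log_2X)^{1+1/\ell}}{(\log_3X)^{1/\ell}}.$$

**Corollary 2.** *We have*
$$G_f(X)\gg_f\log X\,\frac{(\log_2X)^{3/2}}{(\log_3X)^{1/2}}$$
*in each of the following cases:*

1. *$f$ is a cubic whose discriminant is not a square;*
2. *$f=t^m-a$, where $m$ is a power of an odd prime;*
3. *$m$ is an odd prime and the Galois group of $f$ is solvable of even order;*
4. *$m\ge3$ is odd and the Galois group of $f$ is dihedral of order $2m$.*

The next two theorems need no hypothesis on the Galois group.

**Theorem 3.** *Let $m\ge2$, and let $\delta\in[0,1)$ be the proportion of elements of the Galois group of $f$ that fix exactly one root. Then*
$$G_f(X)\ge\left(\frac{e^{-\gamma\delta}\,\Gamma(1-\delta)}{2\mathfrak S_f}-o(1)\right)\log X\log_2X.$$

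Since $e^{-\gamma\delta}\Gamma(1-\delta)=\exp\big(\sum_{j\ge2}\zeta(j)\delta^j/j\big)\ge1$, the constant is always at least $1/(2\mathfrak S_f)$. For $t^2+1$ we have $\mathfrak S_f=1.3728\ldots$, so $G_f(X)\ge0.364\log X\log_2X$ for large $X$.

**Theorem 4.** *There is a constant $C_f$ such that, for all large $X$ and uniformly for $1\le\lambda\le(\log_2X)/C_f$, the interval $(X/2,X]$ contains at least*
$$X\exp\left(-e^{C_f\lambda}\right)$$
*runs of length $\lfloor\lambda\log X\rfloor$, counted by their starting points.*

The endpoint $\lambda=(\log_2X)/C_f$ recovers (1). At half that length there are at least $X\exp(-\sqrt{\log X})$ runs. For fixed $\lambda$, a positive proportion of the integers in $(X/2,X]$ start a run. For $f(t)=t$ and fixed $\lambda$, this last assertion was proved in [6].

Theorem 1 does not apply to $t^2+1$ or to a generic polynomial of degree at least $4$. For those polynomials I improve the constant and the number of runs, but not the order of magnitude of the length.

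### Methods

We first fix $N$ modulo the small primes so that few positions $N+s$ remain uncovered. We then find a translate in which the remaining values are also composite.

For Theorem 1, the first stage uses Richards' idea [8] from the study of gaps between sums of two squares: an integer with $\chi\ne1$ has a prime factor with $\chi\ne1$. These primes alone reduce the density of uncovered positions to about $1/\log_2X$. The primes with $\chi=1$ are then still free, and they save a further power of $\log_2X$. The gamma factor in Theorem 3 comes from the irregularity of sifted sets near the origin, as exploited by Maier [3].

For the second stage we prove a stronger translate result, Proposition 5. The truncated product of divisor sums, with coefficients of size $1/\log r$, comes from [5] and [7]. The use of smooth cutoffs and a fourth moment to count runs follows [6]. We add a transfer to finite intervals by the large sieve and a separate treatment of medium primes, which removes the loss in $m$. We also introduce a parameter that makes the argument uniform in $\lambda$.

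## 2. Quoted results

Implied constants may depend on $f$ and on a fixed $\varepsilon$. Fix $d\in\mathbb N$ with $df\in\mathbb Z[t]$, and a sufficiently large $p_0>d$. For $p>p_0$ we have $q_p=\rho(p)/p$, where $\rho(p)\le m$ is the number of roots of $f$ modulo $p$. This is also the number of complex roots of $f$ fixed by a Frobenius element at $p$.

The first three facts are standard. Proofs are given in [7, Lemmas 4.1–4.3].

**(F1)** For a constant $c$ depending on $f$,
$$\sum_{p\le v}q_p\log p=\log v+O(1),\qquad \sum_{p\le v}q_p=\log_2v+c+o(1),\qquad \prod_{p\le v}(1-q_p)\sim\frac{e^{-\gamma}\mathfrak S_f}{\log v}.$$

**(F2)** For large $x$, no prime $p>x^{m^2+6}$ divides both $f(N+s)$ and $f(N+s')$, where $N\in\mathbb Z$ and $s,s'$ are distinct integers in $[1,x(\log x)^2]$.

**(F3)** Let $h$ be the multiplicative function supported on squarefree integers with $h(p)=q_p/(1-q_p)$ for $p>z$ and $h(p)=0$ for $p\le z$. Uniformly for large $z$ and $v\ge1$,
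$$\sum_{r\le v}h(r)=V(z)\log v+O(1),\qquad\text{where }V(z)\sim\frac{e^{-\gamma}}{\log z}.$$

We say that a function on $\mathbb Z$ has *level $L$* if it is a linear combination of periodic functions with periods at most $L$. Levels multiply when functions are multiplied.

**(F4)** If $W$ has level $L$ and $\mathcal I$ consists of $T$ consecutive integers, then
$$\Big|\sum_{t\in\mathcal I}|W(t)|^2-T\,\mathbb E|W|^2\Big|\le L^2\,\mathbb E|W|^2,$$
where $\mathbb E$ is the mean over a full period.

This is the two-sided large sieve inequality. The frequencies $\omega_i$ of $W$ are $L^{-2}$-spaced modulo $1$. After summing geometric series, (F4) follows from the Montgomery–Vaughan inequality [4]
$$\Big|\sum_{i\ne j}\frac{c_i\overline{c_j}}{\sin\pi(\omega_i-\omega_j)}\Big|\le L^2\sum_i|c_i|^2.$$

**(F5)** (Chebotarev.) In a fixed Galois extension of $\mathbb Q$ with group $\mathcal G$, the primes with Frobenius class $C$ have relative density $|C|/|\mathcal G|$. The sum of their reciprocals up to $v$ is $(|C|/|\mathcal G|)\log_2v+O(1)$.

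**(F6)** (Wirsing [9].) If a set $\mathcal P$ of primes has relative density $\tau>0$, then the number of positive integers up to $H$ with all prime factors in $\mathcal P$ is asymptotic to
$$\frac{e^{-\gamma\tau}}{\Gamma(\tau)}\,\frac H{\log H}\prod_{p\le H,\ p\in\mathcal P}\Big(1-\frac1p\Big)^{-1}.$$

## 3. Short translates

**Proposition 5.** *Fix $0<\varepsilon\le1/2$. There is $n_0=n_0(f,\varepsilon)$ with the following property. Let $n$ be an integer and $x$ a real number with $n_0\le n\le x^{1-\varepsilon}$. Put $w=x(\log x)^2$, and let $S\subseteq[1,w]\cap\mathbb Z$ satisfy*
$$|S|\le k:=(1-\varepsilon)e^{-\gamma}x\,\frac{\log n}{\log x}.$$
*Let $b\in\mathbb Z$, and let $Q\ge1$ be an integer with no prime factor greater than $w$. Call $t$ good if each number $f(b+Qt+s)$, $s\in S$, is divisible by a prime at most $e^x$. Let $\mathcal I$ consist of $T$ consecutive integers.*

*(a) If $T\ge2e^{2x}$, then $\mathcal I$ contains a good integer.*

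*(b) If $T\ge e^{4x}$ and $n\le x^{1/21}$, then $\mathcal I$ contains at least $T\exp(-n^{20})$ good integers.*

In this section, asymptotic notation refers to $n\to\infty$ and is uniform in $x,S,b,Q,\mathcal I$. Note that $x\ge n$. Put
$$z=e^{(\log x)^2},\qquad K=\Big\lfloor\frac{x}{(\log x)^3}\Big\rfloor,\qquad \Delta=\frac{x}{n+1}\Big(1-\frac1{\log x}\Big),$$
$$J=\Big\lfloor\frac n{(\log n)^2}\Big\rfloor,\qquad y=e^{J\Delta}.$$
Then $w<z<y\le e^x$ and
$$z^Ke^{(n+1)\Delta}\le e^x. \tag{2}$$
We call the primes in $(w,z]$ *medium* and those in $(z,y]$ *large*.

Fix a smooth $F:\mathbb R\to[0,1]$, compactly supported in $(0,1)$, with $\int F\ge1-\varepsilon/4$. Set
$$M=\frac{e^{-\gamma}\Delta}{\log z}\int F,\qquad \mu=\frac{k}{\log x}.$$
These definitions give
$$M\asymp\frac{x}{n(\log x)^2}\gg x^{\varepsilon/2},\qquad \frac\mu M\sim\frac{1-\varepsilon}{\int F}\,n\log n. \tag{3}$$

### 3.1. One position

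Let $\xi=(\xi_p)$, indexed by the large primes, have independent coordinates in $\{0,1\}$ with $\mathbb P(\xi_p=1)=q_p$. Write $|\xi|=\sum_p\xi_p$. For $r$ a product of distinct large primes, put
$$\psi_p=\frac{q_p-\xi_p}{1-q_p},\qquad\psi_r=\prod_{p\mid r}\psi_p.$$
The $\psi_r$ are orthogonal, $\mathbb E\psi_r^2=h(r)$, and $\psi_r=h(r)$ at $\xi=0$. For $1\le j\le J$ define
$$F_j(r)=F\Big(\frac{\log r}\Delta-j+1\Big),\qquad M_j=\sum_rF_j(r)h(r),\qquad \theta_j(\xi)=\frac1{M_j}\sum_rF_j(r)\psi_r.$$
The supports of the $F_j$ are disjoint and lie in $1<r<y$. Partial summation in (F3) gives $M_j=V(z)\Delta\int F+O(1)\sim M$, uniformly in $j$. Hence
$$\theta_j(0)=1,\qquad\mathbb E\theta_j=0,\qquad\mathbb E\theta_i\theta_j=0\ \ (i\ne j),\qquad v_j:=\mathbb E\theta_j^2\le\frac{1+o(1)}M. \tag{4}$$
By (F1) we also have the crude bounds
$$|\theta_j|\le\prod_p(1+|\psi_p|)\le x\,2^{|\xi|},\qquad \mathbb E\,B^{|\xi|}\le\exp\Big(B\sum_{z<p\le y}q_p\Big)\le x^B\quad(B\ge1). \tag{5}$$

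**Lemma 6.** $\mathbb E\theta_j^4\ll J^{19}/M$.

*Proof.* Write $F(v)=\int\widehat F(\omega)e^{i\omega v}\,d\omega$, with $\widehat F$ rapidly decreasing. Then
$$\theta_j=\frac1{M_j}\int\widehat F(\omega)e^{i\omega(1-j)}\prod_{z<p\le y}\big(1+p^{i\omega/\Delta}\psi_p\big)\,d\omega.$$
The variable $\psi_p$ takes the values $h(p)$ and $-1$ with probabilities $1-q_p$ and $q_p$. Therefore
$$\begin{aligned}\mathbb E\big|1+p^{i\omega/\Delta}\psi_p\big|^4&\le(1-q_p)^{-3}+q_p\big|1-p^{i\omega/\Delta}\big|^4\\&\le(1-q_p)^{-3}\exp\Big(16q_p\min\Big(1,\frac{|\omega|\log p}\Delta\Big)\Big).\end{aligned}$$
By (F1), $\prod_{z<p\le y}(1-q_p)^{-1}\ll JM$. Splitting at $\log p=\Delta/(1+|\omega|)$ and using (F1) again gives
$$\sum_{z<p\le y}q_p\min\Big(1,\frac{|\omega|\log p}\Delta\Big)\le\log\big(J(1+|\omega|)\big)+O(1).$$
So the product in the integral has fourth moment $\ll(JM)^3J^{16}(1+|\omega|)^{16}$. Minkowski's integral inequality finishes the proof. ∎

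### 3.2. The large primes act almost independently

From now on, $t$ is uniformly distributed modulo $\prod_{w<p\le y}p$. The residues of $b+Qt$ modulo these primes are uniform and independent. For $s\in S$ and a large prime $p$, let $\xi^s_p$ be the indicator of $p\mid f(b+Qt+s)$. Each vector $\xi^s$ has the law of $\xi$.

**Lemma 7.** *Fix $B$. Let $I\subseteq S$, and for $s\in I$ let $\Psi_s\ge0$ satisfy $\mathbb E\Psi_s(\xi)\ge1$ and $\mathbb E\Psi_s(\xi)^2\le x^B$. Then, uniformly,*
$$\mathbb E\prod_{s\in I}\Psi_s(\xi^s)=(1+o(1))\prod_{s\in I}\mathbb E\Psi_s(\xi).$$

*Proof.* Put $l=|I|\le x$ and $\kappa=2mx/z$. By (F2), for each large $p$ at most one $s$ has $\xi^s_p=1$. Thus the law of $(\xi^s)_{s\in I}$ has density $\prod_p\Lambda_p$ with respect to the law of $l$ independent copies of $\xi$, where

- $\Lambda_p=(1-lq_p)(1-q_p)^{-l}\in[1-l^2q_p^2,\,1]$ if no $\xi_p^s$ equals $1$;
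- $\Lambda_p=(1-q_p)^{1-l}\in[1,\,1+\kappa]$ if exactly one does;
- $\Lambda_p=0$ otherwise.

For the upper bound, the density is at most $\prod_s(1+\kappa)^{|\xi^s|}$. By Cauchy–Schwarz and (5),
$$\mathbb E\big[\Psi_s(1+\kappa)^{|\xi|}\big]\le\mathbb E\Psi_s+\kappa\,\mathbb E\big[\Psi_s2^{|\xi|}\big]\le\big(1+x^{O(1)}/z\big)\mathbb E\Psi_s.$$
Multiplying over $s$ gives the upper bound, because $z$ exceeds every fixed power of $x$.

For the lower bound, the density is at least $1-O(x^2/z)$ unless $\xi^s_p=\xi^{s'}_p=1$ for some $p$ and some $s\ne s'$. Under the independent law, the contribution of this event to $\mathbb E\prod_s\Psi_s$, divided by $\prod_s\mathbb E\Psi_s$, is at most
$$\sum_{s\ne s'}\sum_p\mathbb E[\Psi_s\xi_p]\,\mathbb E[\Psi_{s'}\xi_p]\le\sum_{s\ne s'}x^{B/2}\Big(\frac mz\Big)^{1/2}\mathbb E\big[\Psi_{s'}|\xi|\big]\le x^{O(1)}z^{-1/2}=o(1).$$
This proves the lemma. ∎

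In every application below, the hypothesis $\mathbb E\Psi_s^2\le x^B$ follows from (5) with an absolute $B$.

### 3.3. The medium primes

Let $S^*$ be the random set of $s\in S$ for which $f(b+Qt+s)$ has no medium prime factor. It is independent of $(\xi^s)_{s\in S}$. Put $Z(a)=\mathbb E\,e^{a|S^*|}$.

**Lemma 8.** *Uniformly for $0\le a\le(\log x)^{-2}$, we have $Z'(a)\le(1+o(1))\,\mu Z(a)$.*

*Proof.* Put $a_0=1/\log x$ and $\eta=1-ma_0$. Fix a set $A\subseteq S$ and a medium prime $p$, and let $Y$ count the $s\in A$ with $p\mid f(b+Qt+s)$. Then $\mathbb EY=q_p|A|$. Also $Y\le m$, because the elements of $A$ are distinct modulo $p$.

For $0\le a\le a_0$ we have $e^{-aY}\le1-aY+a^2Y^2\le1-\eta aY$. Hence
$$\mathbb E\,e^{a(|A|-Y)}\le\exp\big(a(1-\eta q_p)|A|\big).$$
Apply this to the medium primes one at a time, from the largest down, conditioning each time on the residues modulo the smaller ones. Since $\sum_{w<p\le z}q_p=\log_2x+o(1)$ by (F1), we get
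$$\log Z(a_0)\le a_0|S|\prod_{w<p\le z}(1-\eta q_p)\le(1+o(1))\,a_0\mu.$$
The function $\log Z$ is convex and nonnegative on $[0,a_0]$. Therefore $(\log Z)'(a)\le\log Z(a_0)/(a_0-a)$, which proves the lemma. ∎

### 3.4. The weight

Put $\alpha_j=j^{-1}\big/\sum_{i\le J}i^{-1}$, so that $\sum_j\alpha_j=1$ and $\sum_jj\alpha_j^2\sim1/\log n$. Define the following polynomials in a complex variable $\zeta$:
$$\phi(\zeta,\xi)=1-\sum_{j\le J}\alpha_j\zeta^j\theta_j(\xi),\qquad P(\zeta)=\prod_{s\in S^*}\phi(\zeta,\xi^s),$$
$$P_s(\zeta)=\mathbf 1_{s\in S^*}\,\theta_1(\xi^s)\,\phi(\zeta,0)\prod_{s'\in S^*\setminus\{s\}}\phi(\zeta,\xi^{s'})\qquad(s\in S).$$
By (4), $\phi(1,0)=0$, so $P_s(1)=0$. Let $R$ and $R_s$ be the sums of the coefficients of $\zeta^0,\dots,\zeta^n$ in $P$ and $P_s$ respectively. They are real functions of $t$.

**Lemma 9.** *There is a number $Z_0\ge1$ such that $\mathbb ER^2\sim Z_0$ and $\sum_{s\in S}\mathbb ER_s^2=o(Z_0)$. If $n\le x^{1/21}$, then also $\mathbb ER^4\le\exp(o(n^{20}))$.*

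*Proof.* Put $\beta=\varepsilon/(4J)$, and define $a_1\le a_2$ by
$$e^{a_1}=1+\sum_j\alpha_j^2v_j,\qquad e^{a_2}=1+\sum_j\alpha_j^2v_je^{\beta j}.$$
By (4), these are the values of $\mathbb E|\phi(\zeta,\xi)|^2$ for $|\zeta|=1$ and $|\zeta|=e^{\beta/2}$ respectively. We have $a_2\ll1/M$, so Lemma 8 applies on $[0,a_2]$. Moreover,
$$a_2-a_1\le\beta e^{\varepsilon/4}\sum_jj\alpha_j^2v_j\le(1+o(1))\frac{\beta e^{\varepsilon/4}}{M\log n}.$$
Put $Z_0=Z(a_1)\ge1$. Since $1-\varepsilon\le(1-\varepsilon/4)^4$, we have $(1-\varepsilon)e^{\varepsilon/4}/\int F\le(1-\varepsilon/4)^2$. Lemma 8 and (3) now give, for large $n$,
$$Z(a_2)\le Z_0\,e^{(1-\varepsilon/4)\beta n}. \tag{6}$$

Condition on $S^*$ and apply Lemma 7. This gives $\mathbb EP(1)^2\sim Z_0$, and $\mathbb E|P(\zeta)|^2\ll Z(a_2)$ for $|\zeta|=e^{\beta/2}$.

On that circle $|\phi(\zeta,0)|\le3$. Also $\theta_1^2\le(1+M\theta_1^2)/M$, and $1\le\mathbb E(1+M\theta_1^2)\le3$. Hence Lemmas 7 and 8, with (3), give
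$$\sum_{s\in S}\mathbb E|P_s(\zeta)|^2\ll\frac1M\,\mathbb E\big[|S^*|e^{a_2|S^*|}\big]=\frac{Z'(a_2)}M\ll n(\log n)Z(a_2).$$

For any polynomial $U(\zeta)=\sum_lU_l\zeta^l$, Cauchy–Schwarz and Parseval give
$$\Big|\sum_{l>n}U_l\Big|^2\le\frac{e^{-\beta n}}\beta\int_0^1\big|U(e^{\beta/2+2\pi iv})\big|^2\,dv.$$
Apply this to $P$ and to each $P_s$. Using $P_s(1)=0$ and (6), we obtain
$$\mathbb E(P(1)-R)^2+\sum_s\mathbb ER_s^2\ll\frac{n\log n}\beta\,e^{-\varepsilon\beta n/4}Z_0\ll n^2e^{-\varepsilon^2(\log n)^2/16}Z_0=o(Z_0).$$
This proves the first two assertions.

Now let $|\zeta|=1$ and $\vartheta=1-\phi(\zeta,\xi)$. Then $\mathbb E\vartheta=0$ and $\mathbb E|\vartheta|^2\ll1/M$. Lemma 6 and Minkowski's inequality give $\mathbb E|\vartheta|^4\ll J^{19}/M$. Since
$$|1-\vartheta|^4=1-4\operatorname{Re}\vartheta+O(|\vartheta|^2+|\vartheta|^4),$$
we have $1\le\mathbb E|\phi|^4\le e^{a_3}$ for some $a_3\ll J^{19}/M$. The lower bound here is Jensen's inequality.

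If $n\le x^{1/21}$, then $a_3\ll n^{20}(\log x)^2/x$, which lies in the range of Lemma 8. Lemmas 7 and 8 give
$$\mathbb E|P(\zeta)|^4\le2Z(a_3)\le2e^{2\mu a_3}\le\exp\big(O(J^{19}n\log n)\big)=\exp(o(n^{20})).$$
By Cauchy's integral formula, $\|R\|_4\le(n+1)\max_{|\zeta|=1}\|P(\zeta)\|_4$. The last assertion follows. ∎

### 3.5. Reducing the level

For $I\subseteq S$, let $N_I$ be the number of medium primes dividing at least one of the numbers $f(b+Qt+s)$, $s\in I$. Put $\tau_I=\mathbf 1_{N_I=0}=\mathbf 1_{I\subseteq S^*}$.

Let $\mathbf j$ run over the vectors in $\{0,\dots,J\}^S$ with $\sum_sj_s\le n$. Write $I=\{s:j_s\ne0\}$ and $c_{\mathbf j}=\prod_{s\in I}(-\alpha_{j_s})$. Expanding the definitions gives
$$\begin{aligned}R&=\sum_{\mathbf j}c_{\mathbf j}\,\tau_I\prod_{s'\in I}\theta_{j_{s'}}(\xi^{s'}),\\ R_s&=\sum_{\mathbf j}c_{\mathbf j}\,\tau_{I\cup\{s\}}\,\theta_1(\xi^s)\prod_{s'\in I\setminus\{s\}}\theta_{j_{s'}}(\xi^{s'}).\end{aligned} \tag{7}$$
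Define $\widetilde R$ and $\widetilde R_s$ by replacing each $\tau$ in (7) with Brun's truncation
$$\widetilde\tau_I=\sum_{l=0}^K(-1)^l\binom{N_I}l.$$
As functions of $t$, $\widetilde\tau_I$ has level $z^K$ and $\theta_j(\xi^s)$ has level $e^{j\Delta}$. By (2), $\widetilde R$ and all the $\widetilde R_s$ have level $e^x$.

We now bound the error in this replacement. We have $|\tau_I-\widetilde\tau_I|\le\binom{N_I}K\le2^{-K}3^{N_I}$. Independence across the medium primes gives
$$\mathbb E\,81^{N_I}\le\exp\Big(80|I|\sum_{w<p\le z}q_p\Big)\le x^{O(n)}\qquad(|I|\le n+1).$$
Each product of $\theta$'s in (7) involves at most $n+1$ positions, all distinct. It is independent of the medium primes, and its $L^4$ norm is at most $x^{O(n)}$ by Lemma 7 applied to the functions $1+\theta_j^4$. Finally, $\sum|c_{\mathbf j}|\le(|S|+1)^n\le x^n$, because $\sum\alpha_j=1$ and $|I|\le n$. Therefore
$$\|R-\widetilde R\|_4,\ \ \|R_s-\widetilde R_s\|_4\le2^{-K}x^{O(n)}\le x^{-1},$$
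since $n\log x\le x^{1-\varepsilon}\log x=o(K)$. As $|S|\le x$ and $Z_0\ge1$, all three assertions of Lemma 9 hold for $\widetilde R$ and $\widetilde R_s$.

### 3.6. Proof of Proposition 5

Suppose that $t$ is not good. Then, for some $s\in S$, the number $f(b+Qt+s)$ has no medium or large prime factor. For this $s$ we have $\theta_j(\xi^s)=1$ for all $j$, and $N_{I\cup\{s\}}=N_I$ for all $I$. Comparing the two expansions term by term gives $\widetilde R(t)=\widetilde R_s(t)$.

If $T\ge2e^{2x}$, it follows from (F4) and Lemma 9 that
$$\begin{aligned}\sum_{\substack{t\in\mathcal I\\ t\text{ good}}}\widetilde R(t)^2&\ge\sum_{t\in\mathcal I}\Big(\widetilde R(t)^2-\sum_{s\in S}\widetilde R_s(t)^2\Big)\\&\ge\frac T2\,\mathbb E\widetilde R^2-\frac{3T}2\sum_{s\in S}\mathbb E\widetilde R_s^2\ \ge\ \frac T3.\end{aligned} \tag{8}$$
This proves (a).

For (b), note that $\widetilde R^2$ has level $e^{2x}$. Thus (F4) gives
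$$\sum_{t\in\mathcal I}\widetilde R(t)^4\le2T\,\mathbb E\widetilde R^4\le T\exp(o(n^{20})).$$
Cauchy–Schwarz applied to (8) shows that there are at least $T\exp(-n^{20})$ good integers in $\mathcal I$. ∎

## 4. The small primes

Given a large $x$ and a positive integer $H\le x(\log x)^2$, put
$$u=\frac x{\log x},\qquad Q=d\prod_{p\le u}p=e^{o(x)},$$
$$S(b)=\{1\le s\le H:\ p\nmid f(b+s)\text{ for all }p\le u\}.$$
For $p\le u$, whether $p\mid f(N)$ depends only on $N$ modulo the largest power of $p$ dividing $Q$. In particular, $S(b)$ depends only on $b\bmod Q$.

Let $\mathcal M$ be a set of primes greater than $p_0$, and prescribe $b\bmod p$ for each $p\in\mathcal M$ with $p\le u$. Let $A$ be the set of $1\le s\le H$ for which none of these primes divides $f(b+s)$. By the Chinese remainder theorem, the average of $|S(b)|$ over the classes $b\bmod Q$ with the prescribed residues is
$$|A|\prod_{p\le u,\ p\notin\mathcal M}(1-q_p). \tag{9}$$

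**Lemma 10.** *Fix $0<\varepsilon<1/4$. Let $X$ be large and $x=(1/2-\varepsilon)\log X$. If $|S(b)|\le(1-3\varepsilon)e^{-\gamma}x$ for some $b$, then $G_f(X)\ge H$.*

*Proof.* Take $n=\lfloor x^{1-\varepsilon}\rfloor$ in Proposition 5. Then $k\sim(1-\varepsilon)^2e^{-\gamma}x$, so $S=S(b)$ is allowed. The integers $t$ with $X/2<b+Qt\le3X/4$ form an interval of length $X^{1-o(1)}\ge2e^{2x}$. Choose a good $t$ in this interval and put $N=b+Qt$.

Each number $f(N+s)$, $1\le s\le H$, has a prime factor at most $e^x\le X^{1/2}$. On the other hand, $f(N+s)\gg X$. So these numbers are composite, and the block lies in $(X/2,X]$. ∎

### Proof of Theorem 1

Take $\varepsilon=1/6$ and $x$ as in Lemma 10. Let $D$ be the modulus of $\chi$. Replacing $D$ by a multiple, we may assume that every prime $p\le p_0$ divides $D$, and that $f$ has a root $a_p$ modulo every prime in
$$\mathcal M=\{p:\ p\nmid D,\ \chi(p)\ne1\}.$$
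Fix $1\le c\le D$ with $(c,D)=1$ and $\chi(c)\ne1$. Prescribe
$$b\equiv a_p+cD^{-1}\pmod p\qquad(p\in\mathcal M,\ p\le u).$$
For these primes, $p\mid Ds+c$ implies $b+s\equiv a_p\pmod p$, and hence $p\mid f(b+s)$.

*The primes in $\mathcal M$.* Let $s\in A$. The integer $Ds+c$ is coprime to $D$, and $\chi(Ds+c)\ne1$. So it has a prime factor in $\mathcal M$. Every such factor exceeds $u$, because $s\in A$. Since $Ds+c\le2DH<u^2$, there is exactly one such factor, counted with multiplicity. Thus $Ds+c=pr$, where $p$ is prime,
$$r\le r_0:=2DH/u\ll(\log x)^3,$$
and $\chi$ equals $1$ at every prime factor of $r$.

For each such $r$ there are at most $\pi(2DH/r)\ll H/(r\log x)$ choices of $p$. The primes with $\chi(p)=1$ have density $1/\ell$, so (F5) gives
$$|A|\ll\frac H{\log x}\prod_{\substack{p\le r_0\\\chi(p)=1}}\Big(1-\frac1p\Big)^{-1}\ll\frac{H(\log_2x)^{1/\ell}}{\log x}. \tag{10}$$

*The remaining primes.* Let $\mathcal G$ be the Galois group over $\mathbb Q$ of the field generated by the roots of $f$ and the $D$-th roots of unity. View $\chi$ as a character of $\mathcal G$. Its kernel $\mathcal N$ has index $\ell$.

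Let $\operatorname{fix}(\sigma)$ be the number of roots of $f$ fixed by $\sigma$. By the orbit-counting lemma, $\sum_{\sigma\in\mathcal N}\operatorname{fix}(\sigma)\ge|\mathcal N|$. Hence (F5) gives
$$\sum_{\substack{p\le u\\\chi(p)=1}}q_p=\frac{\log_2u}{|\mathcal G|}\sum_{\sigma\in\mathcal N}\operatorname{fix}(\sigma)+O(1)\ge\frac{\log_2u}\ell-O(1).$$
So the product in (9) is $\ll(\log x)^{-1/\ell}$. Together with (10), this shows that some $b$ satisfies
$$|S(b)|\ll H\,\frac{(\log_2x)^{1/\ell}}{(\log x)^{1+1/\ell}}.$$

Take $H=\lfloor c_1x(\log x)^{1+1/\ell}(\log_2x)^{-1/\ell}\rfloor$, with a sufficiently small constant $c_1>0$. Then $H\le x(\log x)^2$ and $|S(b)|\le e^{-\gamma}x/2$. Lemma 10 gives $G_f(X)\ge H$. Since $x=\frac13\log X$, this is the theorem. ∎

### Proof of Corollary 2

We verify the hypothesis of Theorem 1 with $\ell=2$.

In case 2, let $m$ be a power of the odd prime $p_1$, and let $\chi$ be the Legendre symbol modulo $p_1$. If $\chi(p)\ne1$, then $(m,p-1)=1$. So $v\mapsto v^m$ permutes $\mathbb F_p$, and $f$ has a root modulo $p$.

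In the other cases it suffices to find a subgroup of index $2$ in the Galois group such that every element outside it fixes a root. We then take $\chi$ to be the character of the corresponding quadratic field.

In case 3, Galois' theorem on solvable equations of prime degree identifies the group with the maps $v\mapsto av+c$ of $\mathbb F_m$. Here $a$ runs over a subgroup $U\le\mathbb F_m^\times$, which is cyclic of even order. The maps with $a\in U^2$ form a subgroup of index $2$. Every other map has $a\ne1$, and so has a fixed point.

Case 1 is case 3 with $m=3$ and group $S_3$.

In case 4, take the subgroup of rotations. The stabiliser of a root has order $2$, so it is generated by a reflection. All reflections are conjugate because $m$ is odd. Hence each of them fixes a root. ∎

### Proof of Theorem 3

Fix $0<\varepsilon<1/4$ and take $x$ as in Lemma 10. Put
$$B_\delta=e^{-\gamma\delta}\Gamma(1-\delta),\qquad H=\Big\lfloor(1-4\varepsilon)\frac{B_\delta}{\mathfrak S_f}\,x\log x\Big\rfloor.$$
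Let $\mathcal M=\{p>p_0:\rho(p)=1\}$. By (F5) this set has relative density $\delta$. For $p\in\mathcal M$ with $p\le u$, prescribe $b$ to be the root of $f$ modulo $p$. Then $p\mid f(b+s)$ if and only if $p\mid s$.

Put
$$\Pi=\prod_{p\le u,\ p\in\mathcal M}\Big(1-\frac1p\Big)=(\log x)^{-\delta+o(1)}.$$
Since $\delta<1$, we have $\sum_{u<p\le H}1/p\ll\log_2x/\log x=o(\Pi)$.

An element of $A$ either has a prime factor in $(u,H]$ or has no prime factor in $\mathcal M$. There are $o(H\Pi)$ elements of the first kind. By (F6) with $\tau=1-\delta$ and Mertens' formula, the number of the second kind is
$$(1+o(1))\,\frac{e^{-\gamma(1-\delta)}}{\Gamma(1-\delta)}\,\frac H{\log H}\cdot e^\gamma(\log H)\,\Pi=(1+o(1))\frac{H\Pi}{B_\delta}.$$
We have $q_p=1/p$ on $\mathcal M$. So (9) and (F1) give a class $b$ with
$$|S(b)|\le(1+o(1))\frac H{B_\delta}\prod_{p\le u}(1-q_p)=(1-4\varepsilon+o(1))\,e^{-\gamma}x.$$
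Lemma 10 gives $G_f(X)\ge H$ for large $X$. Since $x=(1/2-\varepsilon)\log X$ and $\varepsilon$ is arbitrary, the theorem follows. ∎

### Proof of Theorem 4

We use Proposition 5 with $\varepsilon=1/2$. Put
$$C_0=\max\{1,\ 22\mathfrak S_f,\ \log n_0(f,1/2)\},\qquad C_f=50C_0,$$
$$x=\tfrac15\log X,\qquad H=\lfloor\lambda\log X\rfloor,\qquad n=\lceil e^{C_0\lambda}\rceil.$$
For large $X$ and $1\le\lambda\le(\log_2X)/C_f$, we have $H\le x(\log x)^2$ and
$$n_0\le n\le e^{2C_0\lambda}\le(\log X)^{1/25}\le x^{1/21}.$$

Apply (9) with $\mathcal M=\varnothing$. By (F1) and Markov's inequality, at least $Q/2$ classes $b\bmod Q$ satisfy
$$|S(b)|\le11e^{-\gamma}\mathfrak S_f\frac{\lambda x}{\log x}\le\frac12e^{-\gamma}x\,\frac{\log n}{\log x}.$$
For each such $b$, the integers $t$ with $X/2<b+Qt\le3X/4$ form an interval of length $T\ge X/(5Q)\ge e^{4x}$. By Proposition 5(b), at least $T\exp(-n^{20})$ of them are good.

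As in Lemma 10, each good $t$ gives a run $\{N+1,\dots,N+H\}\subset(X/2,X]$ with $N=b+Qt$. Distinct pairs $(b,t)$ with $0\le b<Q$ give distinct $N$. The number of runs is therefore at least
$$\frac X{10}\exp(-n^{20})\ge\frac X{10}\exp\big(-e^{40C_0\lambda}\big)\ge X\exp\big(-e^{C_f\lambda}\big).$$
This proves the theorem. ∎
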